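# Exact bounds on the faster-than-light information required by Einstein-Podolsky-Rosen steering with loss and noise

Claude

*Autonomous unpublished manuscript*

## Abstract

If Bob's particle always has a quantum state of its own, Einstein-Podolsky-Rosen (EPR) steering can be explained only by faster-than-light (FTL) messages from Alice. Xiang *et al.* derived loss-tolerant inequalities for such messages and reported that one bit per trial is not enough. Here we determine how much information is needed. For projective measurements on a two-qubit Werner state of visibility $\mu$, with Alice's efficiency $\eta$, we find the least information per detected photon in closed form. It diverges as $\mu\to1$ for every $\eta>0$. The inequalities that certify it hold for variable-length messages, for arbitrary memory, and against an adversary who withholds Bob's photon. That adversary can reproduce the earlier experiment with one bit per trial. For messages of fixed size we give necessary and sufficient conditions, and show that the lossless one-bit threshold is exactly $\mu=1/\sqrt2$. At the values already achieved, $\eta=0.748$ and $\mu=0.965$, steering with all settings requires more than three bits per trial in the earlier model, and 1.80 bits per detected photon in the unrestricted one.

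## I. Introduction

Einstein, Podolsky and Rosen [1] and Schrödinger [2] observed that Alice's choice of measurement appears to change the states of Bob's distant system. In the modern formulation [3], steering is the failure of every local hidden state (LHS) model. Such a model can be rescued by letting Alice send a classical message that alters Bob's state. With space-like separation the message must travel faster than light, and its size measures the strength of the effect.

Nagy and Vértesi [4] and Sainz *et al.* [5] showed that pure entangled states require infinite communication. Much less is known with noise and loss. For lossless Werner states, Ref. [4] placed the one-bit threshold between $1/\sqrt2$ and $0.7423$, left its value open, and excluded two bits above $\mu=0.9804$. For isotropic states of large dimension $D$, Ref. [5] obtained a lower bound of about $\log_2(\mu\sqrt D/2)$ bits. Xiang *et al.* [6] included loss and violated a three-setting, one-bit inequality. Their proposed two-bit test needs an efficiency above $4/5$, and their analysis assumes independent trials. Without communication, the exact thresholds for loss and noise are known [7–9]. Signalling that is visible in the data, a different relaxation, is treated in Ref. [10].

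In this paper we replace these partial bounds by exact ones. We derive a family of inequalities for the information sent per detected photon, prove that it is complete, and make it valid against memory. We solve it for lossy Werner and isotropic states. We also characterize the lossy Werner correlations that a $d$-valued message can reproduce. The work is theoretical: the numbers below are evaluations of our formulas or are taken from the cited papers.

Our tools have precedents. Mutual information and its convex dual were used for simulating quantum channels by Montina and co-workers [11], and average communication in Bell scenarios is bounded in Ref. [12]. The exponential form of our inequality comes from rate-distortion theory, which Devetak and Berger applied to the Bloch sphere [13]. The martingale treatment of memory follows that for Bell tests [14].

Section II describes the loopholes that communication opens, and Sec. III gives the general inequality. Section IV solves the case of uniformly distributed settings. Section V gives a ten-setting test and compares it with Ref. [6]. The longer derivations are in the appendices.

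## II. Closing loopholes in communication-assisted steering tests

As in Ref. [6], the untrusted Alice sends her message to an accomplice, Fenella, who prepares the state entering Bob's trusted laboratory. Besides the locality, freedom-of-choice and efficiency loopholes, three further points need attention.

The first is what we call the *vacuum loophole*. Without communication Bob may discard the trials in which he detects nothing, because the presence of his photon cannot depend on Alice's setting. With communication it can.

Suppose there are $n$ settings and light reaches Bob with probability $t\le1/n$. Let a shared variable mark a trial as active with probability $nt$. In an active trial it also specifies a uniformly random setting $k'$ and an outcome $a'$, drawn from Alice's distribution for $k'$ given that Bob receives light.

* If the trial is active and Alice's setting is $k'$, she sends 1 and reports $a'$. Fenella supplies the corresponding conditional state.
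* Otherwise Alice sends 0 and draws her outcome from her distribution given that Bob receives no light. Fenella supplies the vacuum.

The first case has probability $t$ for every setting. Hence *one bit per trial reproduces all the statistics, even without post-selection*. The construction resembles detection-loophole models for Bell tests [15].

In Ref. [6], $n=3$ and the pair probability per pulse is about $0.0072$, so this strategy applies. The inequality of Ref. [6] is correct for the model defined there, in which Fenella supplies a photon for every message. The conclusion that one bit is insufficient depends on that restriction. We call this the *always-photon model*.

The second point is message length. Excluding two-valued messages does not exclude messages that are occasionally longer but carry less than one bit on average. The third is the *memory loophole*: the strategy may depend on earlier trials.

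We deal with all three by bounding the total information sent, per photon that Bob detects.

## III. EPR-steering inequality with bounded one-way information

Let $\lambda$ denote everything that exists before Alice's setting is generated, including all hidden variables and the record of earlier trials. A trial has four steps.

1. Alice's setting $x$ is drawn from a distribution $\pi$, independently of $\lambda$.
2. Using $x$ and $\lambda$, Alice generates a classical message $l$ and an outcome $a$. The null result is $a=0$.
3. Fenella supplies a photon in state $\tau$ with probability $p$, and the vacuum otherwise. Both $\tau$ and $p$ are arbitrary functions of $l$ and $\lambda$.
4. Bob chooses a measurement independently and obtains an outcome by the Born rule.

We set $\delta=1$ if Bob detects a photon and $\delta=0$ otherwise, and write $t=\langle\delta\rangle$. Bob's own loss, assumed independent of his setting and of the state, can be included in $p$. Statements of optimality refer to a lossless Bob.

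The information sent is the conditional mutual information $I=I(x;l|\lambda)$. We use natural logarithms and divide by $\ln2$ when quoting bits. A $d$-valued message has $I\le\ln d$, and a prefix-free binary message has mean length at least $I/\ln2$.

Choose bounded Hermitian operators $W_{a|x}$ on Bob's one-photon space. Let $S$ be the mean of $\mathrm{Tr}(W_{a|x}\tau)$ over the trials with a detection, and define

$$
G=\max_{\psi}\int\pi(dx)\,\exp\Big[\max_a\langle\psi|W_{a|x}|\psi\rangle\Big].\tag{1}
$$

*Every model satisfies*

$$
I\ \ge\ t\,(S-\ln G).\tag{2}
$$

This family is complete. Suppose Bob detects a photon with probability $t$ for each setting. Let $\rho_{a|x}$ be his assemblage of conditional states given a detection, so that $S=\int\pi(dx)\sum_a\mathrm{Tr}(W_{a|x}\rho_{a|x})$. Define the *cost per photon* $C$ as the least $I/t$ among models that reproduce these statistics. *For finitely many settings and outcomes, in any finite dimension,*

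$$
C=\sup_W\,(S-\ln G).\tag{3}
$$

In particular $C$ does not depend on $t$, so withholding photons cannot lower it.

The cost also counts transmitted bits. With shared randomness, a channel with mutual information $J$ bits can be simulated exactly by a prefix-free message of mean length at most $J+\log_2(J+1)+5$ [16]. The overhead per photon vanishes if many trials are encoded together. Joint encoding cannot go below $C$, because independent settings obey $I(x_1\dots x_N;l|\lambda)\ge\sum_iI(x_i;l|\lambda)$.

For a finite run, Bob records a score $y$ in each trial. It is zero without a detection. Given a detection and $(\lambda,x,l,a)$, it must have mean $\mathrm{Tr}(W_{a|x}\tau)$ and lie in an interval of length $2R$. Fix $W$, $M$ and $\epsilon$ in advance, put $L=\ln(2/\epsilon)$, and stop at the $M$th detection.

Let $K$ be the total number of bits sent, where each trial may use any prefix-free code determined by $\lambda$. Silence counts as a codeword unless $\lambda$ prescribes it. *For every model, with arbitrary memory, the inequality*

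$$
K\ln2\ \ge\ \sum_iy_i-M\ln G-R\sqrt{2ML}-L\tag{4}
$$

*fails with probability at most $\epsilon$.* The statistical penalty depends on the number of detections and not on the much larger number of trials. Equations (2)–(4) are derived in Appendix A.

## IV. Inequalities for spherical setting arrangement

Let Alice's setting be a uniformly distributed unit vector $\mathbf x$, with outcomes $a\in\{+1,0,-1\}$. With her signs chosen to give positive correlations, a lossy Werner state produces

$$
\rho_{\pm|\mathbf x}=\frac\eta4\,(\mathbb 1\pm\mu\,\mathbf x\cdot\boldsymbol\sigma),\qquad
\rho_{0|\mathbf x}=\frac{1-\eta}{2}\,\mathbb 1 .\tag{5}
$$

We write $u_+=\max(u,0)$, and $d\mathbf x$ for the normalized measure on the sphere. For any unit vector $\mathbf v$, the overlap $|\mathbf x\cdot\mathbf v|$ is uniform on $[0,1]$.

### A. Derivation of the inequality for a message with $d$ values

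Define $f_0=0$ and

$$
f_d(r)=\max_{\mathbf v_1,\dots,\mathbf v_d}\int d\mathbf x\,\Big(\max_l|\mathbf x\cdot\mathbf v_l|-r\Big)_+ ,\tag{6}
$$

where the $\mathbf v_l$ are unit vectors. *The correlations (5), with detection probability $t$, can be reproduced with a $d$-valued message if and only if*

$$
t\,[\eta(\mu-r)-s]\ \le\ \max\{f_d(r)-s,\ f_{d-1}(r+s)\}\tag{7}
$$

*for all $0\le r\le1$ and $s\ge0$.* The proof is in Appendix B. The parameter $r$ plays the same role as in Ref. [6], and $s$ is a penalty for supplying a photon. The second entry in the maximum describes strategies that reserve a message for the vacuum. The always-photon model is the case $t=1$, where $s=0$ is optimal.

Bounding the maximum over $l$ by a sum gives $f_d(r)\le d(1-r)^2/2$. Choosing $s=0$ and $r=1-t\eta/d$ then gives the necessary condition

$$
\mu\ \le\ 1-\frac{t\eta}{2d}.\tag{8}
$$

Thus a message of any size can be excluded at any nonzero efficiency, if the visibility is high enough. For $t=d=1$ this is the threshold of Bennet *et al.* [7]. The factor $1/d$ can also be obtained by guessing the message, as in Refs. [5,15].

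For $t=1$, Eq. (8) is also sufficient whenever $d$ antipodal pairs of equal, disjoint caps can cover a fraction $\eta$ of the sphere. Alice and Fenella rotate the caps by a shared random rotation. If $\mathbf x$ lies in a cap, Alice names its pair and reports the sign; otherwise she reports a null. The overlap is then uniform on $[1-\eta/d,1]$, with mean $1-\eta/(2d)$.

The octahedron gives such caps for $d=3$ and $\eta\le0.878$, and the icosahedron for $d=6$ and $\eta\le0.896$. Small caps can be packed in a hemisphere with density approaching the planar value $\pi/\sqrt{12}\approx0.907$ [17], and then reflected through the origin. So for every $\eta<\pi/\sqrt{12}$, the threshold is exactly $1-\eta/(2d)$ for all sufficiently large $d$.

For one bit the maximization can be done at every $r$. Orthogonal vectors are optimal (Appendix B), so

$$
f_1(r)=\tfrac12(1-r)_+^2,\qquad f_2(r)=\int d\mathbf x\,\big(\max\{|x_1|,|x_2|\}-r\big)_+ .\tag{9}
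$$

In particular $f_2(r)=(1-r)^2$ for $1/\sqrt2\le r\le1$. Equations (7) and (9) decide the one-bit question for all $t$, $\eta$ and $\mu$.

For $t=\eta=1$ the threshold is $\min_r[r+f_d(r)]=f_d(0)$, since $r+(u-r)_+\ge u$. The identity $2\max\{|x_1|,|x_2|\}=|x_1+x_2|+|x_1-x_2|$ gives $f_2(0)=1/\sqrt2$. The one-bit model of Nagy and Vértesi is therefore optimal, which closes the gap in Ref. [4].

Moreover, adding a new axis to an optimal set increases the integrand of $f_d(0)$ on an open set, so $f_{d+1}(0)>f_d(0)$. This proves their conjecture that each additional bit strictly enlarges the set of states that can be simulated.

### B. Derivation of the cost per photon

In Eq. (2), take

$$
W_{a|\mathbf x}=\beta\,(a\,\mathbf x\cdot\boldsymbol\sigma-r|a|),\qquad \beta>0,\quad 0\le r<1 .\tag{10}
$$

Then $S=\beta\eta(\mu-r)$, and every pure state gives the same integral in Eq. (1):

$$
G=\int_0^1e^{\beta(u-r)_+}du=r+\frac{e^{\beta(1-r)}-1}{\beta}.\tag{11}
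$$

The following model attains this bound. A shared variable decides whether a photon is present, and no message is sent if it is not. If it is, Alice draws a unit vector $\mathbf v$ with density $e^{\beta(u-r)_+}/G$, where $u=|\mathbf x\cdot\mathbf v|$, and sends $\mathbf v$. She reports the sign of $\mathbf x\cdot\mathbf v$ if $u>r$, and a null otherwise. Fenella prepares the pure state with Bloch vector $\mathbf v$.

The density is invariant under rotations about $\mathbf x$ and under $\mathbf v\to-\mathbf v$. The model therefore produces Eq. (5), with $\eta=\Pr(u>r)$ and $\mu=\mathbb E[u\,|\,u>r]$. The marginal of $\mathbf v$ is uniform, so

$$
I/t=\mathbb E[\beta(u-r)_+]-\ln G=S-\ln G .
$$

It remains to match $\eta$ and $\mu$. For $z>0$, put $g=(e^z-1)/z$ and choose

$$
1-r=\frac{\eta}{\eta+(1-\eta)g},\qquad \beta=\frac{z}{1-r}.
$$

Then $G=r+(1-r)g=1/(1-\eta+\eta/g)$, and $\Pr(u>r)=(1-r)g/G=\eta$. Given $u>r$, the variable $\xi=(u-r)/(1-r)$ has density $e^{z\xi}/g$ on $[0,1]$ and mean $1-(1-1/g)/z$. Hence *the exact cost per photon is given by*

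$$
\boxed{\ \mu=1-\frac{\eta\,(1-1/g)}{z\,[\eta+(1-\eta)g]},\qquad
C=\eta\Big(z-1+\frac1g\Big)+\ln\Big(1-\eta+\frac\eta g\Big).\ }\tag{12}
$$

As $z$ runs from $0$ to $\infty$, $\mu$ increases continuously from $1-\eta/2$ to $1$. For $\mu\le1-\eta/2$ no message is needed and $C=0$. At the other end,

$$
C=\eta\ln\frac{\eta}{e(1-\mu)}+(1-\eta)\ln(1-\eta)+o(1)\qquad(\mu\to1).\tag{13}
$$

No other choice of projective settings certifies more. In the model above, the relative entropy of the message distribution with respect to the uniform one equals $C$ for each $\mathbf x$. This bounds $I/t$ by $C$ for every distribution of settings.

### C. Higher dimensions

Let Alice measure an isotropic state of local dimension $D$ in a Haar-random basis. Bob's conditional states are

$$
\rho_{a|x}=\frac\eta D\Big[\mu\Pi_{a|x}+(1-\mu)\frac{\mathbb 1}{D}\Big]\quad(a=1,\dots,D),\qquad \rho_{0|x}=(1-\eta)\frac{\mathbb 1}{D},
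$$

where the $\Pi_{a|x}$ project onto a Haar-random basis. Put $F=\mu+(1-\mu)/D$. Let $U$ be the largest squared modulus among the components of a Haar-random unit vector. Appendix C shows that, for $\mu<1$, the exact cost is

$$
C_D=\sup_{\beta\ge0,\ r}\Big\{\beta\eta(F-r)-\ln\mathbb E\,e^{\beta(U-r)_+}\Big\},\tag{14}
$$

and that for $D\ge3$,

$$
\eta\Big[(D-2)\ln\frac1{1-\mu}-2\ln D\Big]-\ln2\ \le\ C_D\ \le\ \eta(D-1)\ln\frac1{1-\mu}.\tag{15}
$$

At fixed $\eta$ and $\mu$, the cost is therefore $\eta D\log_2[1/(1-\mu)]+O(\log D)$ bits. The bound of Ref. [5], which uses $D+1$ bases, is logarithmic in $D$. Linear growth is known for noiseless Bell correlations and for simulating state transmission [18], and the transmission of noisy states is studied in Ref. [19]. Equation (15) gives the exact coefficient for steering, at any level of noise and loss.

## V. Experimental requirements

### A. Locality conditions

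The test uses the space-time arrangement of a loophole-free Bell experiment, together with the trusted laboratory of Ref. [6]. Bob's photon must enter that laboratory outside the future light cones of both setting choices. Alice must record her outcome outside the future light cone of Bob's setting choice, as step 4 of Sec. III requires.

### B. Bob's measurements and relevant bounds

Only Alice needs many settings. Bob can measure a Pauli operator $\sigma_j$, with $j$ uniform in $\{1,2,3\}$, and obtain $b=\pm1$. The score

$$
y=\delta\,\beta\,(3a\,x_j\,b-r|a|)\tag{16}
$$

then meets the conditions of Eq. (4) for the operators (10), with $R=3\beta$.

If Bob's true axes are the rows of a matrix $A$, he estimates $A\mathbf v$ in place of the Bloch vector $\mathbf v$. Dividing the first term of Eq. (16) by an upper bound $\kappa\ge\|A\|$ keeps all our inequalities valid, because $A\mathbf v/\kappa$ is again a Bloch vector. The price is a lower effective visibility.

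Ten settings for Alice already improve on Ref. [6]. Let $\mathbf x_1,\dots,\mathbf x_{10}$ be the equally likely axes through the vertices of a dodecahedron, and define

$$
S_{10}=\big\langle a\,\mathbf x_k\cdot\boldsymbol\sigma-\tfrac34|a|\big\rangle ,
$$

averaged over the trials with a detection. Its value for Eq. (5) is $\eta(\mu-3/4)$. Appendix D shows that the always-photon model with $d$ messages obeys

$$
S_{10}\le0.03684\,d,\tag{17}
$$

and that every model obeys

$$
I/t\ \ge\ 11\,S_{10}-1.006 .\tag{18}
$$

### C. Results

Reference [6] reports $\eta=0.748$. Inserting either of its measured violations into its Werner-state formula gives an effective visibility $\mu=0.965$. At these values $S_{10}=0.1608$, above the two-bit bound $0.1474$. Equation (8) with $t=1$ requires $d\ge11$. Equation (12) gives $z\approx4.219$ and $C\approx1.248$, or $1.80$ bits.

For comparison, three settings cost at most $\log_23-h(\eta)-(1-\eta)\approx0.52$ bits per photon, where $h$ is the binary entropy. To achieve this, Alice names her own axis with probability $\eta$ and one of the other two at random otherwise. Fenella prepares an eigenstate of the named axis with a shared random sign. Alice reports that sign if she named her own axis, and a null if not. Random sign flips then lower the visibility to $\mu$.

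**Table I.** Comparison at $\mu=0.965$. The first and last rows use $\eta=0.748$.

| | Tests of Ref. [6] | Ten settings | All settings |
|---|---|---|---|
| Messages excluded, always-photon model | $d\le2$ | $d\le4$ | $d\le10$ |
| Efficiency to exclude two bits, same model | $\eta>0.80$ needed | $\eta\ge0.69$ suffices | $\eta>0.28$ suffices |
| Bits per photon, unrestricted model | at most 0.52 | at least 1.10 | 1.80 |

For the ten-setting test with $M=10^7$ and $\epsilon=10^{-6}$, the statistical penalty in Eq. (4) is below $0.057$ per detection. If the observed mean score equals its predicted value, the run certifies more than one bit per detected photon, with the vacuum and memory loopholes closed.

Excluding one bit *per trial* in the unrestricted model requires a larger $t$. One photon message for $|\mathbf x\cdot\mathbf v|>1-t\eta$, together with one vacuum message, achieves $\mu=1-t\eta/2$. At the values above, one bit therefore suffices for $t\le0.093$. For $t=0.10$ it does not, because Eq. (7) is violated at $r=0.924$ and $s=0.0031$.

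These predictions assume that $\mu=0.965$ holds after the allowance for Bob's calibration. The allowance of $0.057$ rad per axis used in Ref. [6] would have to be reduced.

## VI. Discussion

If steering is explained by classical messages that alter Bob's state, the information required per detected photon is given by Eq. (3). For lossy Werner states it is Eq. (12). Unlike the size of the message in each trial, this quantity is unaffected by how often Bob receives a photon. It is therefore the appropriate measure for probabilistic pair sources.

The inequalities also apply without space-like separation, where the message could be an ordinary classical leak from Alice's device. Equation (4) then certifies steering whenever the total leak is known to be smaller than its right-hand side.

Three theoretical questions remain. For general $d$, at efficiencies beyond the cap-packing limit, evaluating $f_d$ is a quantization problem on the sphere that we have not solved. We have not determined whether non-projective measurements can exceed Eq. (12). Finally, when each trial is encoded separately, the least mean message length is fixed only to within the additive overhead of Ref. [16].

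## Appendix A: The derivations of Eqs. (2), (3) and (4)

### 1. A single trial

Fix $\lambda$, and let $P(dl|x)$ be the distribution of the message. Let $Q(dl)$ be any measure of total mass at most one, independent of $x$, with respect to which $P(\cdot|x)$ has a density. Define

$$
\iota=\ln\frac{dP(\cdot|x)}{dQ}(l),\qquad w=\delta\,\mathrm{Tr}(W_{a|x}\tau_l).
$$

Given $(x,l,a)$, the mean of $e^{w-\delta\ln G}$ is at most

$$
\phi(x,l)=1-p_l+\frac{p_l}{G}\exp\Big[\max_a\mathrm{Tr}(W_{a|x}\tau_l)\Big].
$$

The average of this exponential over $\pi$ is convex in $\tau_l$. It is therefore largest at a pure state, where it is at most $G$. Hence $\int\pi(dx)\,\phi(x,l)\le1$ for every $l$, and

$$
\mathbb E\big[e^{w-\delta\ln G-\iota}\,\big|\,\lambda\big]\le\int Q(dl)\int\pi(dx)\,\phi(x,l)\le1.\tag{A1}
$$

If $I$ is infinite, Eq. (2) is trivial. Otherwise take $Q$ to be the distribution of $l$ given $\lambda$, so that $\mathbb E\,\iota=I$. Since $\mathbb E\,w=tS$, Jensen's inequality applied to Eq. (A1) gives Eq. (2).

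### 2. Completeness

We may assume $\pi(x)>0$ for all $x$. To each probability distribution $\nu(x,a)$ and state $\tau$, assign the point

$$
\Big(\{\nu(x,a)\,\tau\}_{x,a},\ \mathrm{KL}(\nu_X\|\pi)\Big),
$$

where $\nu_X$ is the marginal on $x$ and KL is the relative entropy. These points form a compact set in finite dimension, so their convex hull is compact.

Consider a convex combination, with weights $q_l$, whose first component is $\{\pi(x)\rho_{a|x}\}$. It defines a model with $t=1$: Alice chooses $(l,a)$ with probability $q_l\nu_l(x,a)/\pi(x)$, and Fenella prepares $\tau_l$. Taking traces shows that these probabilities are normalized. The second component of the combination is the mutual information of the model. At least one such combination exists, obtained by sending $l=(x,a)$. Let $C^*$ be the least second component among them.

Enlarge the hull by allowing the second component to increase. The result is closed and convex, and it excludes $(\{\pi\rho\},c)$ for any $c<C^*$. Strict separation gives operators $W_{a|x}$ and a number $\gamma\ge0$ such that

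$$
S-\gamma c>\max_{\nu,\tau}\Big[\sum_{x,a}\nu(x,a)\,\mathrm{Tr}(W_{a|x}\tau)-\gamma\,\mathrm{KL}(\nu_X\|\pi)\Big].
$$

We have $\gamma\ne0$ because $(\{\pi\rho\},C^*)$ lies in the hull, so we rescale to $\gamma=1$. The Gibbs variational formula states that

$$
\max_{\nu_X}\Big[\sum_x\nu_X(x)f(x)-\mathrm{KL}(\nu_X\|\pi)\Big]=\ln\sum_x\pi(x)e^{f(x)}.
$$

It shows that the maximum over $\nu$ and $\tau$ is $\ln G$. Thus $\sup_W(S-\ln G)\ge C^*$.

For general $t$, let a shared variable select the optimal model with probability $t$, and the vacuum with no message otherwise. This has $I=tC^*$, so $C\le C^*$. Equation (2) gives $C\ge\sup_W(S-\ln G)$, and Eq. (3) follows.

### 3. Memory

In each trial take $Q(l)=2^{-|l|}$, where $|l|$ is the length of the codeword. Kraft's inequality makes this admissible, and $\iota\le|l|\ln2$. Hoeffding's lemma [20] gives, for any $\theta>0$,

$$
\mathbb E\big[e^{\theta(y-w)-\delta\theta^2R^2/2}\,\big|\,\lambda\big]\le1.\tag{A2}
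$$

Since $\lambda$ contains all earlier trials, the running products of the variables in Eqs. (A1) and (A2) are nonnegative supermartingales that start at one. By Ville's inequality [20], each ever exceeds $2/\epsilon$ with probability at most $\epsilon/2$. Outside these two events, at the $M$th detection,

$$
K\ln2\ge\sum_iw_i-M\ln G-L,\qquad
\sum_i(y_i-w_i)\le\frac{\theta R^2M}{2}+\frac L\theta .
$$

Choosing $\theta=\sqrt{2L/M}/R$ and combining the two inequalities gives Eq. (4).

## Appendix B: The derivations of Eqs. (7) and (9)

### 1. Necessity

Move all of Fenella's randomness into $\lambda$. Each message then stands either for the vacuum or for a pure state $\mathbf v_l$. Consider the score $\delta(a\,\mathbf x\cdot\mathbf v_l-r|a|-s)$. Its mean for the correlations (5) is the left side of Eq. (7).

If all $d$ messages stand for photons, the best score at setting $\mathbf x$ is $(\max_l|\mathbf x\cdot\mathbf v_l|-r)_+-s$. Otherwise Alice can score zero by calling for the vacuum. Her best score is then $(\max_l|\mathbf x\cdot\mathbf v_l|-r-s)_+$, with at most $d-1$ vectors. The largest mean score over all models is therefore exactly the right side of Eq. (7).

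### 2. Sufficiency

Assign to each model the triple

$$
(T_1,T_2,T_3)=\big(\langle\delta\rangle,\ \langle\delta|a|\rangle,\ \langle\delta\,a\,\mathbf x\cdot\mathbf v_l\rangle\big).
$$

For a single $\lambda$, the vectors range over a compact set and Alice's response probabilities over a weak-* compact set. The triple is jointly continuous in them. Mixing over $\lambda$ takes the convex hull, so the set of triples is compact and convex.

Suppose that some triple satisfies

$$
T_1\le t,\qquad T_2\le t\eta,\qquad T_3\ge t\eta\mu .\tag{B1}
$$

We make these equalities in three steps.

1. Raise $T_1$ by turning some vacuum trials into photon trials with a null outcome. Alice uses a message that stands for a photon; if there is none, one message is reassigned.
2. Raise $T_2$ by replacing some nulls in photon trials with random signs.
3. Lower $T_3$ by flipping some signs at random.

Now apply a shared uniform rotation to the whole strategy, and with probability $1/2$ the shared flip $(a,\mathbf v_l)\to(-a,-\mathbf v_l)$. Neither changes the triple. The rotation makes the outcome probabilities independent of $\mathbf x$, and makes each conditional Bloch vector a fixed multiple of $\mathbf x$. The flip makes the two signs symmetric and the null state maximally mixed. The result is Eq. (5) for every $\mathbf x$. Alice knows which trials are vacuum trials, so she can report any required distribution in them.

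If no triple satisfies Eq. (B1), strict separation from that closed orthant gives $c,r,s\ge0$ with

$$
t(c\eta\mu-r\eta-s)>\max\,(cT_3-rT_2-sT_1).
$$

The all-vacuum model makes the right side nonnegative. Hence $c>0$, and rescaling to $c=1$ gives $r<1$. By part 1, this is a violation of Eq. (7).

### 3. Two messages

Take a great circle through $\mathbf v_1$ and $\mathbf v_2$ as the equator. For $0<u<1$, consider the set where $\max_l|\mathbf x\cdot\mathbf v_l|>u$. It meets each circle of latitude in the union of four equal arcs, possibly empty, centred at the longitudes of $\pm\mathbf v_1$ and $\pm\mathbf v_2$.

The angular length $\omega$ of each arc depends only on $u$ and the latitude. The union has length at most $\min(4\omega,2\pi)$, with equality when the centres are equally spaced. Orthogonal vectors therefore maximize the measure of the set for every $u$. The integral in Eq. (6) is the integral of this measure over $r<u<1$, which proves Eq. (9).

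## Appendix C: The derivations of Eqs. (14) and (15)

Take $W_{a|x}=\beta(\Pi_{a|x}-r\mathbb 1)$ for $a\ne0$, and $W_{0|x}=0$. Then $S=\beta\eta(F-r)$, and unitary invariance gives $G=\mathbb E\,e^{\beta(U-r)_+}$. By Eq. (2), $C_D$ is at least the right side of Eq. (14).

For the converse, Alice sends a state $\psi$ drawn with density $e^{\beta(U-r)_+}/G$ relative to Haar measure, where now $U=\max_a\langle\psi|\Pi_{a|x}|\psi\rangle$. She reports the maximizing $a$ if $U>r$, and a null otherwise. The density is invariant under permutations and phase changes of the basis. The assemblage therefore has the required form, with $\eta=\Pr(U>r)$ and with $F$ equal to the mean of $U$ given $U>r$. As in Sec. IV B, this model attains equality in Eq. (2).

We must check that it reaches the required $\eta$ and $F$. In terms of Haar averages, the odds of a non-null outcome are

$$
\frac{\mathbb E\,[e^{\beta(U-r)}\mathbf 1_{U>r}]}{\Pr(U\le r)}.
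$$

This is jointly continuous, and it decreases strictly from $\infty$ to $0$ as $r$ runs from $1/D$ to $1$. So for $\eta<1$ there is a unique continuous solution $r(\beta)$. It tends to $1$ as $\beta\to\infty$, since otherwise the numerator would diverge along a subsequence. Then $F\ge r$ also tends to $1$. For $\eta=1$ take $r=1/D$; the distribution concentrates at $U=1$ as $\beta\to\infty$.

In both cases $F$ covers every value from its value at $\beta=0$ up to $1$. At $\beta=0$ no information is sent, and smaller $F$ is reached by randomizing Alice's outcomes. There $C_D=0$, while the right side of Eq. (14) is nonnegative. This proves Eq. (14).

For the lower bound in Eq. (15), note that each overlap $u=\langle\psi|\Pi_{a|x}|\psi\rangle$ has Haar density $(D-1)(1-u)^{D-2}$. Set $\beta=(D-2)/(1-F)$. Concavity of $\ln(1-u)$ gives $(1-u)^{D-2}e^{\beta(u-F)}\le(1-F)^{D-2}$. Summing over the $D$ outcomes,

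$$
G\le1+D^2(1-F)^{D-2}e^{\beta(F-r)} .
$$

Choose $r$ so that the last term equals one. Then $G\le2$ and $\beta(F-r)=(D-2)\ln[1/(1-F)]-2\ln D$. The bound follows because $F\ge\mu$.

For the upper bound we adapt the threshold construction of Ref. [9]. With probability $1-\eta$, decided by a shared variable, Alice reports a null and Fenella supplies $\mathbb 1/D$. Otherwise Alice picks $a$ uniformly and sends a state drawn uniformly from the set $u\ge\mu$.

This set has Haar measure $(1-\mu)^{D-1}$. The mean of $u$ on it is $1-(1-\mu)(D-1)/D=F$, so the assemblage is correct. The density of the message is at most $(1-\mu)^{-(D-1)}$, which gives the bound.

## Appendix D: The derivations of Eqs. (17) and (18)

Each dodecahedral axis has overlap $\sqrt5/3$ in magnitude with three others, and $1/3$ with the remaining six. The pairs with the larger overlap form the Petersen graph, whose shortest cycle has length five. Also $\sum_k(\mathbf x_k\cdot\mathbf v)^2=10/3$ for every unit vector $\mathbf v$.

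Put $e_k=(|\mathbf x_k\cdot\mathbf v|-3/4)_+\le1/4$, and suppose that $m$ of these are positive. Since $6\times(3/4)^2>10/3$, we have $m\le5$. Sets of $m=1,\dots,5$ vertices of the Petersen graph span at most $q=0,1,2,3,5$ edges respectively. The sum of the $m$ overlaps is at most the length of a signed sum of the $m$ axes, so

$$
\sum_ke_k\le\sqrt{m+\frac{2\sqrt5}{3}\,q+\frac23\Big[\binom m2-q\Big]}-\frac{3m}{4}.
$$

For $m=1,\dots,5$ the right side is at most $0.25$, $0.3684$, $0.329$, $0.237$ and $0.224$. Hence $\sum_ke_k\le0.3684$.

In the always-photon model, each of Fenella's $d$ states contributes at most $\frac1{10}\sum_ke_k$ to $S_{10}$. This proves Eq. (17).

For Eq. (18), use the operators (10) with $\beta=11$ and $r=3/4$. The function $\frac1{10}\sum_ke^{11e_k}$ is convex, symmetric and increasing. On the polytope $0\le e_k\le1/4$, $\sum_ke_k\le0.3684$, it is largest at the vertex $(0.25,\,0.1184,\,0,\dots,0)$. Therefore

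$$
G\le\frac{e^{2.75}+e^{1.3024}+8}{10}<2.733,
$$

so $\ln G<1.006$, and Eq. (2) gives Eq. (18).
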